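# A sharp detection threshold for the Vortex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Vortex model of Cébron and Gilliers, deterministic matrices are rotated by Haar unitaries conditioned to fix a vector. We determine when an observer who is not given this vector can distinguish the model from Voiculescu's. For any number of ensembles and any fixed number of vectors, the answer depends on the spectral radius $\rho$ of a finite-dimensional operator $T$ built from the limiting vector states. If $\rho\ge1$, traces of polynomials separate the two models. If $\rho<1$, the least favourable Vortex model is contiguous to Voiculescu's, and their total variation distance tends to $\operatorname{erf}(\sigma/\sqrt8)$, where $\sigma^2=-\log\det(1-T)$. We identify the likelihood ratio with an Ihara zeta function, so the traces described by cyclic-conditional freeness are asymptotically sufficient. The same threshold governs outliers and the recovery of the hidden vectors.

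## 1. Introduction

This article treats two questions about the Vortex model of [CG]. Can the vector fixed by the rotations be detected from the matrices alone? Do the matrices contain evidence of it beyond the traces that cyclic-conditional freeness computes? We answer the first by a sharp threshold, and the second by computing the likelihood ratio.

### 1.1. Background

Independent Haar rotations make deterministic matrices asymptotically free [Vo]. Cébron and Gilliers, building on [CDG], showed that rotations fixing a vector produce the conditional freeness of [BLS]. They also showed that unnormalized traces keep the Gaussian fluctuations of the Haar model, with means shifted according to a new rule, cyclic-conditional freeness. The shift and the fluctuations have the same order, so no single trace reveals the vector with certainty.

For one spiked matrix, the corresponding problem is well understood. Outliers appear above the threshold of [BBP]. Below it, contiguity and Gaussian log-likelihood ratios are known for Wigner and Wishart models [OMH, PWBM, EKJ, BM]. The closest result to ours is that of Johnstone and Onatski [JO], which includes double Wishart models, analogous here to a pair of projections.

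For several matrices, spectral and recovery thresholds were recently obtained with Gaussian noise [YSL, DHL], and outliers of polynomials were studied in [BBC]. Estimation in one rotationally invariant matrix is treated in [DLM]. Austin [Au] relates vector states of random representations of free groups to temperedness and determinants, at the exponential scale. Our theorem is also an analogue of the contiguity threshold for sparse block models [MNS]. We know of no earlier contiguity theorem for general tuples of rotated matrices.

### 1.2. The model

Fix $k\ge2$ and $d\ge1$. For $1\le i\le k$, let $\mathbf A_{i,N}$ be a finite family of deterministic Hermitian $N\times N$ matrices, uniformly bounded in norm. We assume that it converges in distribution to a family generating a von Neumann algebra $\mathcal A_i$ with faithful normal trace $\psi_i$. A *frame* is an isometry $\mathbb C^d\to\mathbb C^N$. The observation is
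$$X=(U_i\mathbf A_{i,N}U_i^*)_{1\le i\le k},$$
and we compare two laws for it.

- Under $\mathbb Q_N$, the $U_i$ are independent Haar unitaries.
- Under $\mathbb P_N$, we take independent frames $V_1,\dots,V_k$, possibly deterministic, and an independent uniform frame $V$. Given these, the $U_i$ are independent and uniform on $\{U:UV_i=V\}$.

For $k=2$, $d=1$ and $V_1=V_2=v_N$, the second law is the model of [CG], written in a uniformly random basis.

The limiting vector states are specified by densities $h_i\in L^2(M_d\otimes\mathcal A_i)$ with $h_i\ge0$ and $(\mathrm{id}\otimes\psi_i)h_i=1$. Put
$$\Phi_i(a)=\big[(\mathrm{id}\otimes\psi_i)(h_i(1\otimes a))\big]^{\top}.$$
The frames are *admissible* if $V_i^*P(\mathbf A_{i,N})V_i\to\Phi_i(P)$ in probability for every $i$ and every polynomial $P$.

### 1.3. Main results

Set $b_i=h_i-1$. Define maps $\eta_i$ on $M_d$ and an operator $T$ on $M_d^{\,k}$ by
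$$\eta_i(s)=(\mathrm{id}\otimes\psi_i)(b_i(s\otimes1)b_i),\qquad T=(\mathbf 1_{i\ne j}\,\eta_j)_{i,j}.$$
Let $\rho$ be the spectral radius of $T$. Put $\sigma^2=-\log\det(1-T)$ if $\rho<1$, and $\sigma=\infty$ otherwise.

1. **The threshold** (Theorem 4.4.1). All admissible frames satisfy
$$\liminf_N d_{TV}(\mathbb P_N,\mathbb Q_N)\ge\operatorname{erf}(\sigma/\sqrt8).$$
If $\rho<1$, there are admissible frames for which the distance tends to this value and the two laws are mutually contiguous.

2. **The likelihood ratio** (Theorem 4.3.1). Let $\rho<1$. For Bingham frames, and for deterministic frames when the ensembles represent fixed finite-dimensional algebras and the $h_i$ are invertible,
$$\frac{d\mathbb P_N}{d\mathbb Q_N}=\frac{\det(1-T)^{1/2}}{\det(1-\mathbf B_N)}\,(1+o_P(1)).$$
Here $\mathbf B_N$ is an explicit non-backtracking matrix built from $X$. The logarithm is a series of traces of cyclically alternating words.

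3. **Outliers and recovery** (Section 5). For Bingham frames with $\rho<1$, no estimator correlates with $V$. For all admissible frames with $\rho>1$, some matrix polynomial has outliers whose eigenvectors do. For $d=1$ and Bingham frames, we give an explicit matrix whose lowest eigenvector is an optimal estimator, and we compute its overlap.

When $d=1$, the map $\eta_i$ is multiplication by the chi-square divergence $\chi_i=\psi_i(h_i^2)-1$. Lemma 3.1.1 and the Perron–Frobenius theorem show that $\rho-1$ has the sign of
$$\sum_i\frac{\chi_i}{1+\chi_i}-1.\tag{1}$$
In the setting of [CG], the threshold is therefore $\chi_1\chi_2=1$, and $\sigma^2=-\log(1-\chi_1\chi_2)$. For semicircular variables with spikes $\theta_i<1$, one has $\chi_i=\theta_i^2/(1-\theta_i^2)$, which gives the familiar threshold $\sum_i\theta_i^2=1$.

Contiguity cannot hold for all admissible frames. If the frames are deterministic and the ensembles irreducible, then $X$ determines each $U_i$ up to a phase, and the two laws are singular. This is why the general result concerns least favourable frames. We treat only unitary rotations and fixed $d$.

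### 1.4. Notations

We write $\operatorname{Tr}$ for the trace, $\operatorname{tr}$ for the normalized trace on $M_N$, and $E=\mathrm{id}\otimes\operatorname{tr}$. For a tracial state $\tau$, put $\hat\tau=\operatorname{Tr}\otimes\tau$; then $E$ also denotes $\mathrm{id}\otimes\tau$.

A frame with columns $v_1,\dots,v_d$ is identified with $x=\sum_je_j\otimes v_j$, and $\langle S\rangle_V=\langle x,Sx\rangle$. Thus $\langle s\otimes a\rangle_V=\operatorname{Tr}(s^\top V^*aV)$.

A *polynomial sequence* in ensemble $i$ is $a=P_N(\mathbf A_{i,N})$, where $P_N$ has bounded degree and convergent coefficients in $\mathbb C$ or $M_d$. For any matrix $a$ attached to ensemble $i$, we write $\tilde a=U_iaU_i^*$. Indices $i_1,\dots,i_n$ are *alternating* if neighbours differ, and *cyclically alternating* if also $i_n\ne i_1$. The letters $c,C$ denote positive constants independent of $N$.

### 1.5. Organization of this paper

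Section 2 collects probabilistic tools. Section 3 contains the identities we need in free products. Section 4 computes the likelihood ratio and proves the threshold theorem. Section 5 treats outliers and recovery.

## 2. Preliminaries

### 2.1. Quantitative asymptotic freeness

Let $Y$ be a fixed self-adjoint polynomial in independent Haar unitaries $U_i$, their adjoints, and uniformly bounded deterministic elements of $M_m\otimes M_N$, with $m$ fixed. Its *free model* $Y^{\rm fr}$ is obtained by replacing the $U_i$ by free Haar unitaries, free from $(M_N,\operatorname{tr})$.

**2.1.1. Theorem** (Parraud [Pa, Theorem 1.1]). *For $f\in C_c^\infty(\mathbb R)$, uniformly in the deterministic matrices,*
$$\mathbb E\operatorname{Tr}f(Y)=N\hat\tau(f(Y^{\rm fr}))+O(N^{-1}\log^2N).$$

We also use concentration [MM, Corollary 17]. If $F$ is $\ell$-Lipschitz on $U(N)^k$ for the Hilbert–Schmidt metric, then
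$$\mathbb P(|F-\mathbb EF|\ge t)\le2e^{-Nt^2/12\ell^2}.$$
Since $\operatorname{Tr}f(Y)$ is $O(\sqrt N)$-Lipschitz, its variance is bounded, and
$$\operatorname{Tr}f(Y)=N\hat\tau(f(Y^{\rm fr}))+O_P(1).\tag{2}$$
Taking $f\ge0$ in Theorem 2.1.1 and using Markov's inequality gives
$$\operatorname{spec}Y^{\rm fr}\subset[\alpha,\beta]\ \text{for large }N\quad\Longrightarrow\quad\operatorname{spec}Y\subset(\alpha-\varepsilon,\beta+\varepsilon)\ \text{with high probability}.\tag{3}$$

### 2.2. Fluctuations and contiguity

We use second order freeness [MSS, Theorem 3.15], applied inductively to the $k$ ensembles. Under $\mathbb Q_N$, traces of cyclically alternating words in centered polynomial sequences converge jointly to a Gaussian family. Words of different lengths are uncorrelated, and
$$\operatorname{Cov}\big(\operatorname{Tr}(\tilde a_1\cdots\tilde a_n),\operatorname{Tr}(\tilde a'_n\cdots\tilde a'_1)\big)\longrightarrow\sum_{p=0}^{n-1}\prod_{r=1}^n\tau(a_ra'_{r+p}).\tag{4}$$
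Here $\tau$ is the free product of the $\psi_i$, and indices are read modulo $n$. The means tend to zero by Theorem 2.1.1.

Let $L_N$ be the density of the absolutely continuous part of $\mathbb P_N$ with respect to $\mathbb Q_N$. Suppose that $\log L_N\Rightarrow\mathcal N(-\sigma^2/2,\sigma^2)$ under $\mathbb Q_N$. Then the two laws are mutually contiguous by Le Cam's first lemma [vdV, Lemma 6.4], and
$$d_{TV}(\mathbb P_N,\mathbb Q_N)=\mathbb E_{\mathbb Q_N}(1-L_N)_+\longrightarrow\operatorname{erf}(\sigma/\sqrt8).\tag{5}$$

### 2.3. Gaussian vectors and Bingham frames

Let $K\in M_d\otimes M_N$ satisfy $c\le K\le C$. Let $\gamma_K$ be the complex Gaussian law with density proportional to $e^{-N\langle x,Kx\rangle}$. The following Gaussian approach to spherical integrals is in the spirit of [GM].

**2.3.1. Lemma.** *Let $S_1,\dots,S_m$ be Hermitian with norm at most $C$. Put*
$$\bar t_a=N^{-1}\operatorname{Tr}(S_aK^{-1}),\qquad\Gamma_{ab}=N^{-1}\operatorname{Tr}(S_aK^{-1}S_bK^{-1}),$$
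*and suppose $\Gamma\ge c$. For large $N$, the vector $(\langle x,S_ax\rangle)_a$ has a continuous density $f$ under $\gamma_K$. Uniformly in $t$ and in the data,*
$$N^{-m/2}f(t)=n_\Gamma\big(\sqrt N(t-\bar t)\big)+o(1),$$
*where $n_\Gamma$ is the density of $\mathcal N(0,\Gamma)$.*

*Proof.* The characteristic function of the centered and rescaled vector is
$$\prod_je^{-i\lambda_j/\sqrt N}(1-i\lambda_j/\sqrt N)^{-1},$$
where the $\lambda_j$ are the eigenvalues of $K^{-1/2}(\sum_a\xi_aS_a)K^{-1/2}$. We have $|\lambda_j|\le C|\xi|$ and $\sum_j\lambda_j^2=N\xi^\top\Gamma\xi$. The product therefore equals $e^{-\xi^\top\Gamma\xi/2}+o(1)$, locally uniformly.

At least $cN$ eigenvalues have modulus at least $c|\xi|$, after decreasing $c$. So the modulus of the product is at most $(1+c^2|\xi|^2/N)^{-cN/2}$, which has a fixed integrable majorant for large $N$. Fourier inversion concludes the proof. ∎

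Let $Z(K)=\int e^{-N\langle K\rangle_V}\,dV$, integrated against the uniform law on frames. The *Bingham law* with parameter $K$ has density $e^{-N\langle K\rangle_V}/Z(K)$.

Let $f_K$ be the density of the $d\times d$ Gram matrix of $x$ under $\gamma_K$. By polar decomposition, the Bingham law is $\gamma_K$ conditioned on this Gram matrix being $1$, and
$$f_K(1)=\kappa_N\det(K)\,Z(K),\tag{6}$$
where $\kappa_N$ does not depend on $K$. Lemma 2.3.1 applies to $f_K$, using an orthonormal basis of the Hermitian part of $M_d\otimes1$. The mean is then $E(K^{-1})$ and the covariance is $s\mapsto E(K^{-1}sK^{-1})$.

**2.3.2. Lemma.** *Suppose $E(K^{-1})=1+O(N^{-1/2})$. For bounded Hermitian $S$, the Bingham law satisfies*
$$\langle S\rangle_V=N^{-1}\operatorname{Tr}(SK^{-1})+O_P(N^{-1/2}).$$

*Proof.* Put $K_\pm=K\mp S/\sqrt N$. By (6) and Lemma 2.3.1,
$$\mathbb Ee^{\pm\sqrt N\langle S\rangle_V}=\frac{\det K}{\det K_\pm}\,\frac{f_{K_\pm}(1)}{f_K(1)}\le Ce^{\pm\operatorname{Tr}(SK^{-1})/\sqrt N}.$$
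Apply Markov's inequality. ∎

## 3. The Bethe Hessian of free densities

### 3.1. Non-backtracking identities

Let $b_1,\dots,b_k$ belong to a unital Banach algebra, with each $1+b_i$ invertible. Define
$$\mathbf B=(\mathbf 1_{i\ne j}b_j)_{i,j},\qquad H=\sum_i(1+b_i)^{-1}-(k-1),\qquad W_n=\sum_{\text{alternating}}b_{i_1}\cdots b_{i_n}.$$
Following [SKZ], we call $H$ the *Bethe Hessian*. The next lemma is the Ihara–Bass identity [Ba].

**3.1.1. Lemma.** *If $\sum_n\|\mathbf B^n\|<\infty$, then $H^{-1}=1+\sum_{n\ge1}W_n$. For matrices one always has*
$$\det(1-\mathbf B)=\det H\prod_i\det(1+b_i).$$

*Proof.* Let $D=\operatorname{diag}(1+b_i)$, let $b$ be the row $(b_i)$, and let $\mathbf 1$ be the column of units. Then
$$1-\mathbf B=D-\mathbf 1b,\qquad H=1-bD^{-1}\mathbf 1,\qquad W_n=b\mathbf B^{n-1}\mathbf 1.$$
The Schur complement formulas give the determinant identity and $H^{-1}=1+b(1-\mathbf B)^{-1}\mathbf 1$. ∎

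### 3.2. Free variables

In this subsection the $\mathcal A_i$ are any free von Neumann subalgebras generating an algebra with faithful normal trace $\tau$. Let $E_i$ be the conditional expectation onto $M_d\otimes\mathcal A_i$. Let $b_i\in M_d\otimes\mathcal A_i$ be self-adjoint, with $E(b_i)=0$ and $\|b_i\|\le C$. Define $\eta_i$ and $T$ as in Section 1.3.

The following estimate is of Haagerup type [Ha, RX].

**3.2.1. Lemma.** *If $\|T^n\|\le Cr^n$ for all $n$, with $r>0$, then $\|\mathbf B^n\|+\|W_n\|\le C'nr^{n/2}$. The constant $C'$ depends only on $C,r,k,d$.*

*Proof.* On the free product Hilbert space, let $p_i$ project onto the words beginning with a letter of $\mathcal A_i$. Since $(1-p_i)b_i(1-p_i)=0$, we can write
$$b_i=\ell_i+\delta_i+\ell_i^*,\qquad\ell_i=p_ib_i(1-p_i),\qquad\delta_i=p_ib_ip_i.$$
For $i\ne j$, the products $\ell_i^*\ell_j$, $\ell_i^*\delta_j$, $\delta_i\ell_j$ and $\delta_i\delta_j$ vanish. A nonzero term in an alternating product therefore consists of some $\ell$'s, then at most one $\delta$, then some $\ell^*$'s.

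Let $\Lambda_p^{ij}$ be the sum of the alternating products $\ell_{i_1}\cdots\ell_{i_p}$ with $i_1=i$ and $i_p=j$. For $s\in M_d$ we have $\ell_i^*s\ell_j=\mathbf 1_{i=j}\eta_i(s)(1-p_i)$. Hence
$$\|\Lambda_p^{ij}\|^2\le\|\eta_j\circ(T^{p-1})_{ji}(1)\|\le C'r^p.$$
Both $W_n$ and the entries of $\mathbf B^n$ are sums of $O(n)$ terms $\Lambda\Lambda'^*$ or $\Lambda\delta\Lambda'^*$ of total length $n$, where an empty $\Lambda$ is $1$. The bound follows. ∎

Parts of the next proposition are close to Lehner's norm formula [Le] and to the determinant identity for the Bethe free energy in [WF].

**3.2.2. Proposition.** *Assume in addition that $r<1$ and $h_i=1+b_i\ge c$. Then $H\ge c'$, where $c'>0$ depends only on the preceding constants. Moreover $h=H^{-1}$ has the following properties.*

1. *$E_i(h)=h_i$ for every $i$.*
2. *$\hat\tau(\log H)=-\sum_i\hat\tau(\log h_i)$.*
3. *The map $\mathcal C(s)=E(hsh)$ on $M_d$ satisfies $\det\mathcal C=\det(1-T)^{-1}\prod_i\det(1+\eta_i)$.*
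4. *If $a\in M_d\otimes\mathcal A_j$ is self-adjoint and $E(h_jah_j)=0$, then $E_i(hah)=\mathbf 1_{i=j}\,h_jah_j$.*

*Proof.* Let $H(t)$ be the Bethe Hessian of $(tb_i)$, for $0\le t\le1$. By the two lemmas, it has the uniformly bounded inverse $1+\sum_nt^nW_n$. It is self-adjoint and continuous in $t$, and $H(0)=1$. Hence $H(t)\ge c'$.

By freeness, $E_i$ annihilates every nonempty alternating word in the $b_j$ other than $b_i$. This proves (1), for every $t$. Consequently
$$\frac d{dt}\hat\tau(\log H(t))=-\sum_i\hat\tau\big(H(t)^{-1}b_i(1+tb_i)^{-2}\big)=-\sum_i\hat\tau\big(b_i(1+tb_i)^{-1}\big).$$
Integration gives (2).

Freeness also gives $\mathcal C=1+\sum_{n\ge1}\sum_{\text{alternating}}\eta_{i_1}\cdots\eta_{i_n}$. The map $1+\eta_i:s\mapsto E(h_ish_i)$ is positive definite for the Hilbert–Schmidt product, so it is invertible. Lemma 3.1.1, applied to the $\eta_i$, proves (3).

For (4), replace $h_j$ by $h_j-\varepsilon h_jah_j$. For small $\varepsilon$ the hypotheses persist, with slightly different constants. Then $h_j^{-1}$ changes by $\varepsilon a+O(\varepsilon^2)$, so $h$ changes by $-\varepsilon hah+O(\varepsilon^2)$. Differentiate (1) at $\varepsilon=0$. ∎

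If $T_N\to T$ and $r>\rho$, then $\|T_N^n\|\le Cr^n$ for all $n$ and all large $N$. These results therefore apply to the free models of Section 2.1 with constants independent of $N$.

## 4. Asymptotics of the likelihood ratio

### 4.1. Cyclic-conditional freeness for frames

For $k=2$ and $d=1$, the next lemma is due to [CG]. We adapt their block decomposition.

**4.1.1. Lemma.** *Take admissible frames, and let $a_r$ be a centered scalar polynomial sequence in ensemble $i_r$. Under $\mathbb P_N$:*

1. *For alternating indices, $V^*\tilde a_1\cdots\tilde a_nV\to\Phi_{i_1}(a_1)\cdots\Phi_{i_n}(a_n)$ in probability.*
2. *For cyclically alternating indices, the variables*
$$\operatorname{Tr}(\tilde a_1\cdots\tilde a_n)-\operatorname{Tr}(\Phi_{i_1}(a_1)\cdots\Phi_{i_n}(a_n))$$
*converge jointly to the centered Gaussian family of (4).*

*Proof.* We start with an observation in the Haar model. Let $M_1,\dots,M_n$ have bounded norms and bounded *unnormalized* traces. For cyclically alternating indices,
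$$\mathbb E\operatorname{Tr}(\tilde M_1\cdots\tilde M_n)\to0.\tag{7}$$
To see this, write each $M_r$ as a centered matrix plus a scalar $O(1/N)$. The term without scalars has mean $o(1)$ by Theorem 2.1.1. A term with one scalar is a bounded multiple of the normalized trace of a centered alternating word, so it tends to zero in $L^1$. All other terms are $O(1/N)$.

By conditioning and passing to subsequences, we may assume that the frames are deterministic. After changes of basis, they all consist of the first $d$ coordinate vectors, and $U_i=1_d\oplus R_i$ with independent Haar unitaries $R_i$. Then
$$\tilde a_r=\begin{pmatrix}\alpha_r&y_r^*R_{i_r}^*\\R_{i_r}y_r'&R_{i_r}a_r'R_{i_r}^*\end{pmatrix},\qquad\alpha_r\to\Phi_{i_r}(a_r),\qquad\operatorname{Tr}a_r'=-\operatorname{Tr}\alpha_r.$$

Expand the products by blocks. A term visiting both blocks contains a $d\times d$ factor $y_p^*R_{i_p}^*\,G\,R_{i_q}y_q'$, where $G$ is the product of the intervening lower right blocks. The squared modulus of an entry of this factor has the form
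$$\operatorname{Tr}\big(R_{i_p}yy^*R_{i_p}^*\;G\;R_{i_q}y'y'^*R_{i_q}^*\;G^*\big)$$
for bounded vectors $y,y'$. Its mean tends to zero by (7). The remaining factors are bounded, so all such terms are negligible. This proves (1).

In (2), there remain the term $\operatorname{Tr}(\alpha_1\cdots\alpha_n)$ and the product of the lower right blocks. The $a_r'$ have the same limiting distributions as the $a_r$. Centering them changes the trace by $o_P(1)$, as in the proof of (7). Now apply (4) in dimension $N-d$. ∎

Choose an orthonormal basis of $L^2(\mathcal A_i)\ominus\mathbb C$ consisting of self-adjoint polynomials $e$. Then $b_i=\sum_e\Phi_i(e)^\top\otimes e$. Keep a finite set $F_i$ of basis elements. Call the resulting sum $\beta_i$, and the resulting transfer operator $T_F$. Let $\beta_{i,N}$ be any self-adjoint polynomial sequence with limit $\beta_i$ and $E(\beta_{i,N})=0$. Define the real variables
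$$Z_n=\frac1n\sum_{\text{cyclically alternating}}\operatorname{Tr}(\tilde\beta_{i_1,N}\cdots\tilde\beta_{i_n,N}),\qquad n\ge2.$$

**4.1.2. Proposition.** *Put $s_n=\operatorname{Tr}(T_F^n)/n$. The $Z_n$ converge jointly to independent variables with laws $\mathcal N(0,s_n)$ under $\mathbb Q_N$, and $\mathcal N(s_n,s_n)$ under $\mathbb P_N$. Moreover, $\sum_{n\le M}s_n$ increases to $\sigma^2$ as $M$ and the $F_i$ increase.*

*Proof.* For a cyclically alternating word $w=e_1\cdots e_n$ in the retained basis elements, put $c_w=\operatorname{Tr}(\Phi_{i_1}(e_1)\cdots\Phi_{i_n}(e_n))$. The map $s\mapsto AsA^*$ has trace $|\operatorname{Tr}A|^2$, so
$$\operatorname{Tr}(T_F^n)=\sum_w|c_w|^2.\tag{8}$$
The coefficient of $\operatorname{Tr}w$ in $Z_n$ is $\bar c_w/n$, and it is invariant under cyclic rotation of $w$. Letters vanishing in the limit contribute neither variance nor mean. Formula (4) thus gives variance $n^{-2}\cdot n\sum_w|c_w|^2=s_n$. Lemma 4.1.1 gives the shift $n^{-1}\sum_w\bar c_wc_w=s_n$.

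By (8), the sums increase to $\sum_n\operatorname{Tr}(T^n)/n$, which has nonnegative terms. This equals $-\log\det(1-T)$ if $\rho<1$. Conversely, if it is finite, then
$$\det(1-tT)=\exp\Big(-\sum_nt^n\operatorname{Tr}(T^n)/n\Big)$$
has no zero for $|t|\le1$. Hence $\rho<1$. ∎

### 4.2. The zeta function

Call densities $h_{i,N}$ *regular* if they are polynomial sequences with $h_{i,N}\ge c$ and $E(h_{i,N})=1$. Let $h_i$ be their limits, and put $K_i=h_{i,N}^{-1}$. Define
$$\mathbf B_N=\big(\mathbf 1_{i\ne j}(\tilde h_{j,N}-1)\big)_{i,j},\qquad H_N=\sum_i\tilde K_i-(k-1).$$
Both matrices are functions of $X$. In Proposition 4.1.2 we may take $\beta_{i,N}=h_{i,N}-1$. Then $T_F=T$ and $Z_n=\operatorname{Tr}(\mathbf B_N^n)/n$, with $Z_1=0$.

Assume $\rho<1$. Apply Section 3.2 to the free model, and (3) to $H_N$ and $(\mathbf B_N^m)^*\mathbf B_N^m$. We obtain $c>0$, $\theta<1$ and $m$ such that the open event
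$$\Omega_N=\{H_N>c,\ \|\mathbf B_N^m\|<\theta^m\}$$
has $\mathbb Q_N$-probability tending to one. On this event $\|\mathbf B_N^n\|\le C\theta^n$ for all $n$, and
$$Y_N:=-\log\det H_N-\sum_i\log\det h_{i,N}=-\log\det(1-\mathbf B_N)=\sum_{n\ge2}Z_n.$$

**4.2.1. Proposition.** *Under $\mathbb Q_N$, the difference $Y_N-\sum_{n\le M}Z_n$ tends to zero in probability as first $N$ and then $M$ tend to infinity. In particular, $Y_N\Rightarrow\mathcal N(0,\sigma^2)$.*

*Proof.* Choose $f\in C_c^\infty$ equal to $\log$ on an interval containing the spectra of $H_N^{\rm fr}$ and, on $\Omega_N$, of $H_N$. Put
$$D=-\operatorname{Tr}f(H_N)-\sum_i\log\det h_{i,N}-\sum_{n\le M}Z_n.$$
Theorem 2.1.1 and Proposition 3.2.2(2) give $\mathbb ED\to0$. For fixed $M$, concentration bounds the variance of $D$.

On $\Omega_N$ we have $D=\sum_{n>M}Z_n$. For two points of $\Omega_N$, telescoping gives
$$|\operatorname{Tr}\mathbf B^n-\operatorname{Tr}\mathbf B'^n|\le Cn\theta^{n-1}\sqrt N\,\|U-U'\|_{HS}.$$
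Thus $D|_{\Omega_N}$ is $C\theta^M\sqrt N$-Lipschitz. Extend it to a function $D'$ on $U(N)^k$ with the same Lipschitz constant. Then $\operatorname{Var}D'\le C\theta^{2M}$.

The variable $D-D'$ has bounded variance and vanishes with probability tending to one. It is therefore bounded in $L^2$, and its mean tends to zero by Cauchy–Schwarz. Hence $\limsup_N\mathbb ED'^2\le C\theta^{2M}$. Proposition 4.1.2 gives the limiting law. ∎

We also need an estimate that is more precise than the scale $\sqrt N$.

**4.2.2. Lemma.** *Let $S\in M_d\otimes M_N$ be deterministic, Hermitian and bounded, and attach it to ensemble $i$. Under $\mathbb Q_N$, on $\Omega_N$,*
$$\operatorname{Tr}(\tilde SH_N^{-1})=\operatorname{Tr}(Sh_{i,N})+O_P(N^{1/3}).$$

*Proof.* Put $\varepsilon=N^{-1/3}$. Taylor expansion gives
$$\log\det(H_N+\varepsilon\tilde S)-\log\det(H_N-\varepsilon\tilde S)=2\varepsilon\operatorname{Tr}(\tilde SH_N^{-1})+O(N\varepsilon^3).$$
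The same expansion holds in the free model. There its main term is $2\varepsilon\operatorname{Tr}(Sh_{i,N})$, by Proposition 3.2.2(1). By (2), the two left sides differ by $O_P(1)$. Divide by $2\varepsilon$. ∎

### 4.3. The likelihood ratio

We consider two kinds of frames.

- **Bingham frames.** The densities $h_{i,N}$ are regular, and $V_i$ has the Bingham law with parameter $K_i$. These frames are admissible by Lemma 2.3.2.
- **Finite type.** Each $\mathcal A_i$ is finite-dimensional, and $\mathbf A_{i,N}$ is the image of its generators under a unital $*$-homomorphism $\pi_{i,N}$. The frames are deterministic and admissible, and the $h_i$ are invertible.

In the second case, define $h_{i,N}\in M_d\otimes\pi_{i,N}(\mathcal A_i)$ by requiring $\langle S\rangle_{V_i}=N^{-1}\operatorname{Tr}(Sh_{i,N})$ on this algebra. These densities are regular for large $N$.

**4.3.1. Theorem.** *In either case, if $\rho<1$, then under $\mathbb Q_N$*
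$$L_N=\frac{\det(1-T)^{1/2}}{\det(1-\mathbf B_N)}(1+o_P(1)),\qquad\log L_N\Rightarrow\mathcal N(-\sigma^2/2,\sigma^2).$$
*The two laws are mutually contiguous, and their total variation distance tends to $\operatorname{erf}(\sigma/\sqrt8)$.*

*Proof for Bingham frames.* Relative to Haar measure and the uniform law on frames, $(U,V)$ has density
$$\prod_i\frac{e^{-N\langle\tilde K_i\rangle_V}}{Z(K_i)}.\tag{9}$$
Integrating over $V$ gives a function of $X$, which is therefore $L_N$. Since $Z(1)=e^{-Nd}$,
$$L_N=\frac{Z(H_N)\,Z(1)^{k-1}}{\prod_iZ(K_i)}.$$
On $\Omega_N$ we may use (6). The constants $\kappa_N$ cancel, and Lemma 3.1.1 gives
$$L_N=\frac1{\det(1-\mathbf B_N)}\cdot\frac{f_{H_N}(1)\,f_1(1)^{k-1}}{\prod_if_{K_i}(1)}.\tag{10}$$

Under $\gamma_{K_i}$, the Gram matrix has mean exactly $1$, and its rescaled covariance tends to $1+\eta_i$. Under $\gamma_1$, the mean is $1$ and the rescaled covariance is the identity.

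Under $\gamma_{H_N}$, the mean is $1+O_P(N^{-2/3})$ by Lemma 4.2.2. The rescaled covariance $s\mapsto E(H_N^{-1}sH_N^{-1})$ converges in probability to $\mathcal C$. This follows from (2), after approximating $1/x$ uniformly by polynomials.

By Lemma 2.3.1 and Proposition 3.2.2(3), the last fraction in (10) converges in probability to
$$\left(\frac{\det\mathcal C}{\prod_i\det(1+\eta_i)}\right)^{-1/2}=\det(1-T)^{1/2}=e^{-\sigma^2/2}.$$
Proposition 4.2.1 and Section 2.2 give the remaining assertions.

*Proof in finite type.* We condition the Bingham model with the same densities. Let
$$\mathcal S_i=\{a=a^*\in M_d\otimes\pi_{i,N}(\mathcal A_i):E(h_{i,N}ah_{i,N})=0\}.$$
This space is complementary to the Hermitian part of $M_d\otimes1$, because $s\mapsto E(h_{i,N}sh_{i,N})$ is invertible. Choose a basis orthonormal for $N^{-1}\operatorname{Tr}(ah_{i,N}a'h_{i,N})$. Its elements are uniformly bounded. Let $\zeta_i$ be the vector of values $\langle a\rangle_{V_i}=\langle\tilde a\rangle_V$ on this basis. Let $t_i^0$ be its value at the prescribed deterministic frame.

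Decompose $\pi_{i,N}$ into irreducibles of dimensions $n_\alpha$, with multiplicities $m_\alpha\to\infty$. A frame becomes a list of $dn_\alpha\times m_\alpha$ matrices $x_\alpha$, and $\zeta_i$ records exactly the matrices $x_\alpha x_\alpha^*$. Its level sets are thus the orbits of the unitary group of the commutant. They have representatives $(x_\alpha x_\alpha^*)^{1/2}(1\ \ 0)$ depending continuously on the level.

This group preserves the Bingham law and does not change $X$. Consequently, the law $\mathbb P^t$ obtained by conditioning on $\zeta=t$ is weakly continuous in $t$ near $t^0$, and $\mathbb P^{t^0}$ gives the required law of $X$.

We now compare covariances. Under $\gamma_{K_i}$, the Gram matrix and $\zeta_i$ have mean $(1,t_i^0)$, and their rescaled covariance tends to $\operatorname{diag}(1+\eta_i,I)$. Under $\gamma_{H_N}$, the Gram matrix and all the forms $\langle x,\tilde ax\rangle$ have mean $(1,t^0)+O_P(N^{-2/3})$, by Lemma 4.2.2. By Proposition 3.2.2(4), their rescaled covariance tends in probability to $\operatorname{diag}(\mathcal C,I,\dots,I)$. Shrink $\Omega_N$ to an open event, still of probability tending to one, on which this covariance is bounded below.

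Let $g_i$ be the density of $\zeta_i$ in the Bingham model, and let $g_X$ be the density of $\zeta$ given $X\in\Omega_N$. By (9), the conditional law of $V$ is Bingham with parameter $H_N$. Each of these densities is therefore a ratio of the continuous densities in Lemma 2.3.1, evaluated at Gram matrix $1$. The covariance computations give
$$g_X(t^0)\Big/\prod_ig_i(t_i^0)\longrightarrow1\quad\text{in probability}.$$

By Bayes' formula, for almost every $t$ near $t^0$, the density of $\mathbb P^t$ on $\Omega_N$ is
$$L_N^{\rm Bingham}\,g_X(t)\Big/\prod_ig_i(t_i).$$
Integrate both sides against a continuous function compactly supported in $\Omega_N$. Both integrals are continuous in $t$, so the identity holds at $t^0$. The finite type case now follows from the Bingham case. ∎

**4.3.2. Remark.** By Proposition 4.2.1, finitely many traces $Z_n$ approximate $\log L_N+\sigma^2/2$ to any accuracy. This is the asymptotic sufficiency announced above. Contiguity also transfers every event of probability tending to one from the Haar model to these Vortex models. An example is strong convergence in probability, when the ensembles converge strongly [CM].

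### 4.4. The threshold

**4.4.1. Theorem.** *Let $h_1,\dots,h_k$ be any densities as in Section 1.2.*

1. *All admissible frames satisfy $\liminf_Nd_{TV}(\mathbb P_N,\mathbb Q_N)\ge\operatorname{erf}(\sigma/\sqrt8)$. This value is reached, up to any $\varepsilon>0$, by thresholding the trace of one polynomial that does not depend on the frames. In particular, the distance tends to one if $\rho\ge1$.*
2. *If $\rho<1$, there are admissible frames for which the laws are mutually contiguous and the distance tends to $\operatorname{erf}(\sigma/\sqrt8)$.*

*Proof.* For (1), we may assume $\sigma>0$. In Proposition 4.1.2, choose $M$ and $F$ with $s=\sum_{n\le M}s_n>0$. The probabilities of $\{\sum_{n\le M}Z_n>s/2\}$ under the two laws differ asymptotically by $\operatorname{erf}(\sqrt{s/8})$. Let $s$ increase to $\sigma^2$.

For (2), truncation and Kaplansky's density theorem give matrix polynomials $p_{i,m}$ such that
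$$q_{i,m}=p_{i,m}^*p_{i,m}+1/m\longrightarrow h_i\quad\text{in }L^2.$$
Evaluate $q_{i,m}$ at $\mathbf A_{i,N}$, and multiply it on both sides by the inverse square root of its image under $E$. For each $m$ this gives regular densities. Their limits $h_i^{(m)}$ converge to $h_i$ in $L^2$, so $T^{(m)}\to T$.

For large $m$, Theorem 4.3.1 applies to the associated Bingham frames, and $\sigma^{(m)}\to\sigma$. Let $m=m(N)$ tend to infinity slowly enough. Since admissibility involves only countably many monomials, the resulting frames are admissible and satisfy $\log L_N\Rightarrow\mathcal N(-\sigma^2/2,\sigma^2)$. Apply Section 2.2. ∎

**4.4.2. Remark.** For $d=1$, square integrability can be dropped. Suppose that the limiting vector state $\varphi_1$ is not $L^2$-bounded.

If $\varphi_j\ne\psi_j$ for some $j\ne1$, choose centered self-adjoint polynomials for which $\varphi_1(a)\varphi_j(a')$ is arbitrarily large compared with $\|a\|_2\|a'\|_2$. The proof of Lemma 4.1.1 does not use densities, so these traces $\operatorname{Tr}(\tilde a\tilde a')$ show that the distance tends to one.

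If instead $\varphi_j=\psi_j$ for every $j\ne1$, taking those frames uniform gives $\mathbb P_N=\mathbb Q_N$.

## 5. Outliers and recovery

### 5.1. Arbitrary rank

**5.1.1. Theorem.**

1. *For Bingham frames with $\rho<1$, every unit vector $\xi$ computed from $X$ satisfies $V^*\xi\to0$ in $\mathbb P_N$-probability.*
2. *If $\rho>1$, there are a self-adjoint matrix polynomial $W$ in $X$ and constants $\lambda,J,c>0$ with the following property. With high probability, the projection $\Pi=\mathbf 1_{(\lambda,\infty)}(W)$ vanishes under $\mathbb Q_N$. For all admissible frames, with high probability under $\mathbb P_N$, it has rank at most $J$ and satisfies $\langle\Pi\rangle_V\ge c$.*

*Proof.* For (1), the law of $V$ given $X$ is Bingham with parameter $H_N$, by (9). The hypotheses of Lemma 2.3.2 hold with high probability under $\mathbb Q_N$, and hence under $\mathbb P_N$ by contiguity. Apply that lemma to $S=1\otimes\xi\xi^*$, for which $N^{-1}\operatorname{Tr}(SH_N^{-1})=O(1/N)$.

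For (2), choose $F$ so that $T_F$ has spectral radius $\rho_F>1$, and choose $r\in(\rho_F,\rho_F^2)$. Form $W_n$ from the $\tilde\beta_{i,N}$. By Lemma 3.2.1 and (3), under $\mathbb Q_N$ its norm is at most $\lambda_n=C'nr^{n/2}+1$ with high probability.

Under $\mathbb P_N$, Lemma 4.1.1(1), Cauchy–Schwarz and (8) give
$$\langle W_n\rangle_V\longrightarrow\sum_{\text{alternating}}\|\Phi_{i_1}(e_1)\cdots\Phi_{i_n}(e_n)\|_{HS}^2\ge\frac1d\operatorname{Tr}(T_F^n).$$
Since $\limsup_n\operatorname{Tr}(T_F^n)^{1/n}=\rho_F>\sqrt r$, this limit exceeds $d(\lambda_n+1)$ for some $n$. Fix that $n$, and put $W=W_n$ and $\lambda=\lambda_n$. The inequality $\langle W\rangle_V\le d\lambda+\|W\|\langle\Pi\rangle_V$ bounds $\langle\Pi\rangle_V$ from below.

Finally, in the block decomposition of Lemma 4.1.1, $W$ differs by a matrix of bounded rank from the same polynomial in the lower right blocks. These blocks form a Haar model in dimension $N-d$, centered up to $O(1/N)$. The norm bound applies to it, and interlacing bounds the rank of $\Pi$. ∎

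### 5.2. One hidden vector

For $d=1$, the matrix $H_N$ that gives the likelihood ratio below the threshold also gives the best estimator above it. Write $v$ for $V$. Let $H=\sum_ih_i^{-1}-(k-1)$ in the limiting free product, and let $\mu$ be its distribution.

**5.2.1. Theorem.** *Take Bingham frames with $d=1$ and $\rho>1$. Then $H$ is positive and invertible, and $q=1-\tau(H^{-1})>0$. Under $\mathbb P_N$:*

1. *The spectral measure of $H_N$ at $v$ converges in probability to $q\delta_0+x^{-1}\mu(dx)$.*
2. *The lowest eigenvalue of $H_N$ tends to zero, and all others stay above a positive constant with high probability. The lowest unit eigenvector $\xi_1$ satisfies $|\langle\xi_1,v\rangle|^2\to q$ in probability.*
3. *Every unit vector $\xi$ computed from $X$ satisfies $\limsup_N\mathbb E|\langle\xi,v\rangle|^2\le q$.*

*Proof.* For $0<g\le1$, define $\gamma_i(g)\ge0$ by $\psi_i((h_i^{-1}+\gamma_i)^{-1})=g$. Put
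$$h_i(g)=g^{-1}(h_i^{-1}+\gamma_i)^{-1},\qquad\chi_i(g)=\psi_i(h_i(g)^2)-1,\qquad z(g)=\sum_i\gamma_i-(k-1)(g^{-1}-1).$$
The Bethe Hessian of the densities $h_i(g)$ is $g(H+z(g))$. Differentiation gives
$$g^2z'(g)=\sum_i\frac{\chi_i(g)}{1+\chi_i(g)}-1.\tag{11}$$

Each $\chi_i(g)$ is nondecreasing. Indeed, for $u=(h_i^{-1}+\gamma)^{-1}$, the derivative of $\psi_i(u^2)/\psi_i(u)^2$ in $\gamma$ has the sign of $\psi_i(u^2)^2-\psi_i(u)\psi_i(u^3)\le0$. As $g\to0$, we have $\|h_i(g)-1\|=O(g)$ and $z(g)=g^{-1}+O(1)$. At $g=1$, we have $z=0$, and (11) is positive by (1).

It follows that $z$ has a zero $g_0<1$ with $z'<0$ on $(0,g_0]$. By (1) and (11), Proposition 3.2.2 applies throughout this interval. Hence
$$H\ge c,\qquad\tau((H+z(g))^{-1})=g,\qquad q=1-g_0>0.$$

For small $g$, Lemma 3.1.1 expands $(H_N+z(g))^{-1}$ into alternating words in the matrices $g^{-1}(\tilde K_i+\gamma_i)^{-1}-1$. The series converges in norm, uniformly in $N$. Its letters are asymptotically centered, so Lemma 4.1.1(1) applies after polynomial approximation. We have $\psi_i(h_ih_i(g))=(1-g)/(g\gamma_i)$. Summing the resulting scalar series by Lemma 3.1.1 gives
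$$\langle v,(H_N+z)^{-1}v\rangle\longrightarrow g\Big(\sum_i\frac{g\gamma_i}{1-g}-(k-1)\Big)^{-1}=\frac{1-g}z=\frac qz+\int\frac{\mu(dx)}{x(x+z)}.$$
This holds for all large $z$. The spectra are uniformly bounded, so (1) follows.

Given the frames, the compression of $H_N$ to $v^\perp$ is a Haar model $\sum_iR_iK_i'R_i^*-(k-1)$. Here $K_i'$ is a compression of $K_i$. It satisfies the same bounds and has the same limiting distribution. Choose $\gamma_{i,N}$ with $\operatorname{tr}((K_i'+\gamma_{i,N})^{-1})=g_0$. Then $\gamma_{i,N}\to\gamma_i(g_0)$, and the corresponding value of $z$ tends to zero.

Proposition 3.2.2 and (3) therefore bound this compression below by a positive constant, with high probability. By interlacing, $H_N$ has at most one eigenvalue below that constant. The isolated atom in (1) now proves (2).

Given $X$, the vector $v$ has density proportional to $e^{-N\langle v,H_Nv\rangle}$ on the sphere. Its conditional second moment matrix is diagonal in an eigenbasis of $H_N$, by invariance under coordinate phases. Exchanging two coordinates shows that its entries decrease as the eigenvalue increases. Thus $\xi_1$ maximizes $\mathbb E[|\langle\xi,v\rangle|^2\mid X]$, and (3) follows from (2). ∎
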